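# The induced saturation number of $\mathcal V_3$ is exactly $2n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V_k$ be the poset with one minimal element below $k$ pairwise incomparable elements. Brownlie and Jaffe showed that $n/2\le \operatorname{sat}^*(n,\mathcal V_3)\le 2n$. We prove that $\operatorname{sat}^*(n,\mathcal V_3)=2n$ for every $n\geq1$. More generally, we prove $2n\le \operatorname{sat}^*(n,\mathcal V_k)\le 3n+4k^5$ for all $k\ge3$. The previous upper bound had leading term $(k-1)n$.

## 1. Introduction

A family $\mathcal F\subseteq 2^{[n]}$ is *$\mathcal P$-saturated* if it contains no induced copy of the poset $\mathcal P$, but adding any other subset of $[n]$ creates one. The minimum size of such a family is $\operatorname{sat}^*(n,\mathcal P)$. We write $\mathcal A_k$ for the $k$-element antichain and $\Lambda_k$ for the dual of $\mathcal V_k$. Taking complements shows that dual posets have the same saturation number.

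### Previous results

Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan [4] proved that $\operatorname{sat}^*(n,\mathcal V_2)=n+1$. For $n\ge k\ge 3$ they showed
$$\log_2 n\le \operatorname{sat}^*(n,\mathcal V_k)\le (k-1)n-k+3 .$$
Freschi, Piga, Sharifzadeh and Treglown [5] raised the lower bound to order $\sqrt n$. Brownlie and Jaffe [2] proved $\operatorname{sat}^*(n,\mathcal V_3)\ge n/2$. Ivan and Jaffe [8] then showed that the saturation number is $\Theta(n)$ for every complete multipartite poset other than a chain, and so for every $\mathcal V_k$ with $k\geq2$. See [9] for a recent account.

To my knowledge, $n/2$ has remained the best lower bound for $\mathcal V_3$, and $k-1$ the best leading coefficient in an upper bound for $\mathcal V_k$. The coefficient $k-1$ is the correct one for the antichain $\mathcal A_k$ [1].

### New results

**Theorem 1.** For all $n\ge1$ and $k\ge3$ we have $\operatorname{sat}^*(n,\mathcal V_k)\ge 2n$. For $k=3$ equality holds:
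$$\operatorname{sat}^*(n,\mathcal V_3)=\operatorname{sat}^*(n,\Lambda_3)=2n .$$

**Theorem 2.** For all $n\ge1$ and $k\ge3$ we have $\operatorname{sat}^*(n,\mathcal V_k)\le 3n+4k^5$.

Thus, in contrast to antichains, the coefficient of $n$ does not grow with $k$.

Theorem 1 extends to other posets. Write $\mathcal P_2*\mathcal P_1$ for the poset obtained by placing $\mathcal P_2$ entirely above $\mathcal P_1$, and $\bullet$ for the one-element poset. Suppose that $\mathcal P_1,\mathcal P_2$ are non-empty, $\mathcal P_1$ does not have a unique maximal element, and $\mathcal P_2$ does not have a unique minimal element. Ivan and Jaffe [7, Proposition 5, as quoted in 2] proved that then
$$\operatorname{sat}^*(n,\mathcal P_2*\mathcal P_1)\ge\operatorname{sat}^*(n,\mathcal P_2*\bullet).$$
Since $\mathcal A_k*\bullet=\mathcal V_k$, Theorem 1 and duality give the following.

**Corollary 3.** If $k\ge3$ and $\mathcal P$ is a non-empty poset without a unique maximal element, then $\operatorname{sat}^*(n,\mathcal A_k*\mathcal P)\ge2n$. Moreover, the complete bipartite poset $\mathcal K_{s,t}=\mathcal A_s*\mathcal A_t$ satisfies $\operatorname{sat}^*(n,\mathcal K_{s,t})\ge 2n$ whenever $\max(s,t)\ge3$.

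For $\mathcal K_{s,2}$ with $s\ge 3$, this improves Liu's bound $n+1$ [11]. Keszegh, Lemons, Martin, Pálvölgyi and Patkós [10] conjectured that every unbounded saturation number is at least $n+1$. Together with the known cases $\mathcal K_{2,1}$ [4] and $\mathcal K_{2,2}$ [6], Corollary 3 confirms this for all complete bipartite posets.

**Notation.** We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. The *trace* of $A$ on $J$ is $A\cap J$. We write $\operatorname{tr}(\mathcal G,J)$ for the number of distinct traces on $J$ of the sets in $\mathcal G$. A *full chain* in $2^{[n]}$ is a chain of $n+1$ sets.

## 2. Preliminaries

We prove Theorem 1 for $\Lambda_k$.

The upper bound for $k=3$ is known. Take $\emptyset$, $[n]$, and the sets $\{1,\dots,s\}$ and $\{n-s+1,\dots,n\}$ for $0<s<n$. These $2n$ sets are covered by two chains, so they contain no $\Lambda_3$. Any other set has the same size as two of them, and forms a $\Lambda_3$ with those two and $[n]$.

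Until the end of Section 4, fix $k\ge3$ and a $\Lambda_k$-saturated family $\mathcal F\subseteq2^{[n]}$. We must show that $|\mathcal F|\ge2n$.

A *member* is an element of $\mathcal F$. A *$k$-antichain* is a collection of $k$ pairwise incomparable members, and it lies *in* a set $W$ if all its members are subsets of $W$. A *face* is a subset of a member, and any other subset of $[n]$ is a *non-face*. The empty set lies in no copy of $\Lambda_k$, so $\emptyset\in\mathcal F$.

**Lemma 4.**

(a) A set $W$ is a non-face if and only if there is a $k$-antichain in $W$.

(b) If $W$ is a face but not a member, then there are members $Z,A_1,\dots,A_{k-1}$ such that $W,A_1,\dots,A_{k-1}$ are pairwise incomparable subsets of $Z$.

*Proof.* A $k$-antichain in a member would form a $\Lambda_k$ with that member. So there is no $k$-antichain in a face.

If $W\notin\mathcal F$, then $W$ belongs to a copy of $\Lambda_k$ in $\mathcal F\cup\{W\}$. If $W$ is a non-face, it must be the top of that copy, which proves (a). If $W$ is a face, it cannot be the top, which proves (b). ∎

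The next lemma uses a maximality argument familiar in this area; for single elements compare [8, Section 3]. We need it for arbitrary sets $R$.

**Lemma 5.** Let $X\in\mathcal F$ and $R\subseteq[n]$. Suppose that $R\not\subseteq X$ and that $X\cup R$ is a face. Then there is a member $B\supseteq X$ such that $R\not\subseteq B$ and $B\cup R\in\mathcal F$.

*Proof.* Choose a maximal member $B\supseteq X$ such that $R\not\subseteq B$ and $W=B\cup R$ is a face. Suppose that $W\notin\mathcal F$, and take $Z,A_1,\dots,A_{k-1}$ from Lemma 4(b).

There is no $k$-antichain in $Z$, so $B$ is comparable with some $A_t$. Since $A_t\not\subseteq W$, we have $B\subsetneq A_t$. Since $W\not\subseteq A_t$, it follows that $R\not\subseteq A_t$. Also $A_t\cup R\subseteq Z$ is a face. This contradicts the maximality of $B$. ∎

A *$j$-pair* is a pair of members $B,B+j$ with $j\notin B$. We call $B$ its *base*. Lemma 5 with $R=\{j\}$ says:

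> **(P)** If $X\in\mathcal F$, $j\notin X$ and $X+j$ is a face, then some $j$-pair has a base containing $X$.

We also use the following standard fact, as in [8].

> **(T)** Let $\mathcal G$ be a non-empty family and let $I\subseteq J$. Suppose that for each $j\in I$, two sets of $\mathcal G$ have traces on $J$ that differ exactly in $j$. Then $\operatorname{tr}(\mathcal G,J)\ge|I|+1$.

To see this, join one such pair of traces for each $j\in I$. Along a cycle every coordinate changes an even number of times, so the resulting graph is a forest with $|I|$ edges.

The case $[n]\in\mathcal F$ follows from the usual argument for antichain saturation (compare [3, 4]).

**Lemma 6.** If $[n]\in\mathcal F$, then $|\mathcal F|\ge2n$.

*Proof.* There is no $k$-antichain, so by Dilworth's theorem $\mathcal F$ is covered by $k-1\ge2$ full chains, not necessarily distinct. Their union is $\Lambda_k$-free, so it equals $\mathcal F$.

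Suppose that for some $0<s<n$ there is only one member $W$ of size $s$. Then all the chains pass through $W$. In the first chain, replace $W$ by the other set $W'$ lying strictly between its two neighbours. Now $k-1$ chains cover $\mathcal F\cup\{W'\}$, contradicting saturation. Hence $|\mathcal F|\ge2+2(n-1)$. ∎

## 3. Counting traces from a smallest non-face

From now on assume that $[n]\notin\mathcal F$, so that non-faces exist. Let $r$ be the least size of a non-face. By Lemma 4(a), $r\ge3$. Call a non-face of size $r$ *critical*.

Given a critical set $U$, we always write $O=[n]\setminus U$. No member contains $U$, but every proper subset of $U$ is a face. So for each $x\in U$ there is a member $Z_x$ with
$$Z_x\cap U=U-x .$$

For $J\subseteq[n]$ with $J\cap U\ne\emptyset$, define:

* $c(J)$, the number of distinct traces on $J$ of members that do not contain $J\cap U$;
* $e(J)$, the number of $j\in J\cap O$ for which some $j$-pair has a base containing $J\cap U$;
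* $f(J)=c(J)+e(J)$.

For $x\in U\setminus J$, let $s(J,x)$ be the number of sets $T\subseteq J$ such that $T\not\supseteq J\cap U$ and both $T$ and $T+x$ are traces of members on $J+x$.

**Lemma 7.** Let $U$ be critical and let $J\cap U\ne\emptyset$.

(a) For every $x\in U\setminus J$ we have $f(J+x)\ge f(J)+1+s(J,x)$.

(b) We have $\operatorname{tr}(\mathcal F,J\cup U)\ge f(J)+2|U\setminus J|$.

(c) If $O\subseteq J$ and $f(J)\ge2|J|$, then $|\mathcal F|\ge2n$.

*Proof.* (a) Let $\mathcal G$ consist of the members that do not contain $J\cap U$. Let $\mathcal H$ consist of the members that contain $J\cap U$ but not $x$. Then
$$c(J+x)=\operatorname{tr}(\mathcal G,J+x)+\operatorname{tr}(\mathcal H,J+x),\qquad \operatorname{tr}(\mathcal G,J+x)=c(J)+s(J,x).$$
The family $\mathcal H$ is non-empty, since it contains $Z_x$. If $j$ is counted by $e(J)$ but not by $e(J+x)$, then $\mathcal H$ contains both sets of some $j$-pair. So (T) gives
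$$\operatorname{tr}(\mathcal H,J+x)\ge1+e(J)-e(J+x),$$
and (a) follows.

(b) We use induction on $|U\setminus J|$. If $U\subseteq J$, then $c(J)=\operatorname{tr}(\mathcal F,J)$ and $e(J)=0$, because no member contains $U$.

Otherwise $R=U\setminus J$ is a non-empty proper subset of $U$, and hence a face. Lemma 5 with $X=\emptyset$ gives members $B$ and $B\cup R$ and an element $x\in R\setminus B$. These two members have the same trace on $J$ and differ at $x$. Their trace on $J$ does not contain $J\cap U$, since otherwise $B\cup R\supseteq U$. Thus $s(J,x)\ge1$, and (a) gives $f(J+x)\ge f(J)+2$. Now apply the induction hypothesis to $J+x$.

(c) This follows from (b), since $|J|+|U\setminus J|=n$. ∎

**Lemma 8.** Let $U$ be critical and let $u\in U$ satisfy $U-u\in\mathcal F$. Then the members not containing $u$ have at least $|O|+1$ distinct traces on $O$.

*Proof.* Let $j\in O$. If $U-u+j$ is a face, then (P) gives a $j$-pair whose base contains $U-u$. Neither set of this pair contains $u$.

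If $U-u+j$ is a non-face, there is a $k$-antichain in it, but none in $U-u$. So some member $Y\subseteq U-u+j$ contains $j$. The traces of $\emptyset$ and $Y$ on $O$ differ exactly in $j$.

Now apply (T). ∎

## 4. Proof of Theorem 1

Call a member *small* if it has size at most $r-2$. If $S$ is small, then $S+j$ is a face for every $j$. We distinguish three cases.

### Case 1

*There are a critical set $U$ and a $k$-antichain $A_1,\dots,A_k$ in $U$ such that $A_t+j$ is a face for all $t$ and all $j\in O$.*

The union of the $A_t$ is a non-face, so it equals $U$. For $j\in O$, let $m_j$ be the number of distinct traces on $U$ of bases of $j$-pairs. By (P), each $A_t$ is contained in one of these traces. None of these traces is $U$, so $m_j\ge2$.

If $U\subseteq J$ and $j\notin J$, then $\operatorname{tr}(\mathcal F,J+j)\ge\operatorname{tr}(\mathcal F,J)+m_j$. Adding the elements of $O$ one at a time gives
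$$|\mathcal F|\ge\operatorname{tr}(\mathcal F,U)+\sum_{j\in O}m_j. \tag{1}$$

Suppose first that two incomparable members $A,A'\subseteq U$ have $A\cup A'\ne U$. Choose $x\in A\setminus A'$, $y\in A'\setminus A$ and $z\in U\setminus(A\cup A')$, and put $J=\{x,y,z\}$. The members $\emptyset,A,A',Z_x,Z_y,Z_z$ show that $c(J)\ge6$. Lemma 7(b) gives $\operatorname{tr}(\mathcal F,U)\ge2r$, and then (1) gives $|\mathcal F|\ge2n$.

Suppose instead that any two incomparable members contained in $U$ have union $U$. Then no member contains two of the $A_t$, so $m_j\ge k\ge3$ for every $j\in O$. Lemma 7(b), with $J$ a single element of $U$, gives $\operatorname{tr}(\mathcal F,U)\ge2r-1$. If $O\ne\emptyset$, then (1) gives
$$|\mathcal F|\ge2r-1+3|O|\ge2n .$$

If $O=\emptyset$, then no member contains two incomparable members. Since $k-1\ge2$, Lemma 4(b) shows that every face is a member. In particular $\{1\}$ and $\{2\}$ are members. Their union is not $U$, because $r\ge3$. This is a contradiction.

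### Case 2

*There are a critical set $U$ and elements $u\in U$, $i\in O$ such that $X=U-u$ is a member, $X+i$ is a non-face, and $u$ belongs to a small member $S\subseteq U$.*

Put $J=O+u$. Lemma 8 gives $c(J)\ge|O|+1$. Applying (P) to $S$ gives $e(J)=|O|$. Hence
$$f(J)\ge2|J|-1 .$$
Take a $k$-antichain in $X+i$.

Suppose that two of its members $Y,Y'$ contain $i$. Choose $x\in X$ belonging to exactly one of them. The members $\emptyset,X$ have trace $\emptyset$ on $J$ and differ at $x$. The members $Y,Y'$ have trace $\{i\}$ on $J$ and differ at $x$. So $s(J,x)\ge2$, and Lemma 7(a) gives $f(J+x)\ge2|J+x|$.

Otherwise two of its members $A,A'$ are subsets of $X$. Choose $x\in A\setminus A'$ and $y\in A'\setminus A$. The traces of $\emptyset,A,A',X$ on $J+x+y$ are $\emptyset,\{x\},\{y\},\{x,y\}$. So $s(J,x)\ge1$ and $s(J+x,y)\ge2$. Two applications of Lemma 7(a) give $f(J+x+y)\ge2|J+x+y|$.

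In both situations Lemma 7(c) gives $|\mathcal F|\ge2n$.

### Case 3

*Neither Case 1 nor Case 2 holds.*

Let $U$ be any critical set and take a $k$-antichain in $U$. Since Case 1 fails, there are a member $X$ of this antichain and an element $i\in O$ such that $X+i$ is a non-face. In particular $O\neq\emptyset$. By the minimality of $r$, we have $X=U-u$ for some $u\in U$.

The other members of the antichain are not subsets of $X$, so they contain $u$. Since Case 2 fails, none of them is small. So all $k$ members have size $r-1$. Writing
$$D(U)=\{d\in U: U-d\in\mathcal F\},$$
we conclude that $|D(U)|\ge3$ for **every** critical set $U$. Applying this to the critical set $U-x+j$ gives:

> **(E)** If $U$ is critical, $x\in U$, $j\in O$ and $U-x+j$ is a non-face, then $U-x-y+j\in\mathcal F$ for at least two elements $y\in U-x$.

**Case 3a.** *For some critical $U$, some $d\in D(U)$ and some $i\in O$, the set $U-d+i$ is a face.*

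Choose distinct $a,b\in D(U)-d$ and put $J=O+a+b$.

By Lemma 8, the members not containing $a$ have at least $|O|+1$ traces on $O$. Two of these members, $\emptyset$ and $U-a$, agree on $O$ and differ at $b$. So these members have at least $|O|+2$ traces on $J$.

Next consider the members that contain $a$ but not $b$. One of them is $U-b$. Let $j\in O$.

* If $U-b+j$ is a face, then (P) gives a $j$-pair among these members.
* Otherwise (E) gives a member $U-b-y+j$ with $y\ne a$. Its trace on $J$ differs from that of $U-b$ exactly in $j$.

By (T), these members have at least $|O|+1$ traces on $J$.

Finally, (P) gives an $i$-pair whose base contains $U-d\supseteq\{a,b\}$, so $e(J)\ge1$. Altogether $f(J)\ge2|O|+4=2|J|$, and Lemma 7(c) applies.

**Case 3b.** *For every critical $U$, every $d\in D(U)$ and every $j\notin U$, the set $U-d+j$ is a non-face.*

Fix a critical set $U$, an element $i\in O$, and distinct $a,b\in D(U)$. Put
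$$P=\{x\in U: U-x+i\text{ is a non-face}\},\qquad J=O\cup P .$$
Then $D(U)\subseteq P$, so $|P|\ge3$. Define a graph $\Gamma$ on $P$ by joining distinct $x,y$ when $U-x-y+i\in\mathcal F$.

Let $x\in P$. By (E), there are two elements $y\in U-x$ with $U-x-y+i\in\mathcal F$. For each of them, apply the hypothesis of Case 3b to the critical set $U-x+i$, with $d=y$ and $j=x$. It shows that $U-y+i$ is a non-face, so $y\in P$. Thus $\Gamma$ has minimum degree at least $2$, and hence at least $|P|$ edges.

We list some traces of members on $J$. None of them contains $P$.

1. The set $P-x-y+i$, for each edge $xy$ of $\Gamma$. This gives at least $|P|$ traces.
2. The trace of $Z_x$, for each $x\in P$, where we choose $Z_a=U-a$ and $Z_b=U-b$. This trace meets $P$ in $P-x$. It omits $i$, because $U-x+i$ is a non-face. This gives $|P|$ traces.
3. For each $j\in O-i$, the traces of a member $U-a-y+j$ and of a member $U-b-y'+j$ with $y'\ne a$. These members exist by (E). Both traces meet $O$ in $\{j\}$. The first omits $a$, while the second contains $a$ and omits $b$. This gives $2(|O|-1)$ traces.
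4. The empty set.

These traces are all distinct. Only those in item 1 contain $i$. Those in items 2 and 3 are non-empty. A trace in item 2 that omits $a$ or $b$ is disjoint from $O$, so it does not occur in item 3. The list therefore has at least $2|P|+2|O|-1=2|J|-1$ entries.

By (P) with $X=\emptyset$, there is an $i$-pair $B,B+i$. If $P\subseteq B$, then $e(J)\ge1$.

Otherwise the traces of both $B$ and $B+i$ are counted by $c(J)$, and they cannot both be in the list. Indeed, a listed trace containing $i$ has the form $P-x-y+i$. The set $P-x-y$ is not listed, since it is non-empty, is disjoint from $O$, and omits two elements of $P$. So in this situation $c(J)\ge2|J|$.

Either way $f(J)\ge2|J|$, and Lemma 7(c) gives $|\mathcal F|\ge2n$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We now work with $\mathcal V_k$. A maximal $\mathcal A_k$-free family contains $\emptyset$, so it is $\mathcal V_k$-saturated. It has at most $k-1$ sets of each size, and hence at most $(k-1)(n+1)$ sets. This proves the theorem when $k\le4$ or $n\le2(k-1)(k-2)$. So assume that
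$$m:=k-2\ge3,\qquad n>2m(m+1).$$

As in Liu's construction [11], we attach long chains to a configuration on a bounded number of points. We design the configuration so that three long chains suffice.

### The construction

Take $m(m+1)$ distinct points forming a set $V=Q\cup R$, where
$$Q=\{p_i,q_i:i\in[m]\},\qquad R=\{r_{ij}: i,j\in[m],\ i\ne j\}.$$
Define
$$\begin{aligned}
B_j&=Q\cup\{r_{ij}:i\ne j\}, & C_j&=\{q_j\}\cup\{r_{ij}:i\ne j\}, & D_{ij}&=\{p_i,q_i,r_{ij}\}\quad(i\neq j),\\
E_i&=\{p_i\}\cup\{r_{lj}\in R:l\ne i\}, & G_i&=E_i+q_i, & H_i&=\{p_i,q_i\}\cup R .
\end{aligned}$$
Given $i$ and $j$, we can choose $l\ne i$ and then $j'\notin\{l,j\}$, because $m\ge3$. Then $r_{lj'}\in E_i\setminus B_j$. Since $E_i\subseteq G_i\subseteq H_i$, we obtain
$$E_i,\ G_i,\ H_i\not\subseteq B_j\qquad\text{for all }i,j. \tag{2}$$

Take two disjoint copies $V,V'$ of this configuration in $[n]$. Put $S=V\cup V'$ and $N=[n]\setminus S$, so that $N\ne\emptyset$. Fix a chain $\emptyset=N_0\subset N_1\subset\dots\subset N_{|N|}=N$ with $|N_t|=t$. For $T\subseteq S$, let
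$$\mathcal C(T)=\{T\cup N_t:0\le t\le|N|\}.$$

Let $\mathcal F_0$ consist of the chain $\mathcal C(S)$, the singletons of $S$, and the following sets for each of the two copies:

* the chain $\mathcal C(Q)$;
* the sets $B_j\cup N$;
* the sets $C_j$, $D_{ij}$, $E_i$, $G_i$ and $H_i$.

**Lemma 9.** The family $\mathcal F_0$ is $\mathcal V_k$-free.

*Proof.* Every set in $\mathcal F_0$ meets $S$. So it suffices to cover, for each $v\in S$, the sets containing $v$ by $m+1=k-1$ chains. By symmetry let $v\in V$. The singleton $\{v\}$ can be added to any of the chains below.

If $v\in\{p_i,q_i\}$, use:

* the $m-1$ chains $D_{ij}\subset B_j\cup N$, for $j\ne i$;
* $\mathcal C(Q)$ followed by $B_i\cup N$;
* $L\subset G_i\subset H_i$ followed by $\mathcal C(S)$, where $L=E_i$ if $v=p_i$ and $L=C_i$ if $v=q_i$.

If $v=r_{ij}$, use:

* the $m-1$ chains $E_l\subset G_l\subset H_l$, for $l\ne i$;
* $C_j\subset B_j\cup N$;
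* $D_{ij}\subset H_i$ followed by $\mathcal C(S)$. ∎

**Lemma 10.** Let $W=T\cup X\notin\mathcal F_0$, where $T\subseteq S$ and $X\subseteq N$. If $T=\emptyset$, or if $X\notin\{\emptyset,N\}$, then $\mathcal F_0\cup\{W\}$ contains a copy of $\mathcal V_k$.

*Proof.* If $T=\emptyset$, then $W$ lies strictly below the sets $B_j\cup N$ of both copies. These are $2m\ge k$ pairwise incomparable sets.

So assume that $X\notin\{\emptyset,N\}$ and, by symmetry, that $T$ meets $V$. The following sets are then incomparable with $W$:

* any $A\subseteq S$ with $A\not\subseteq T$;
* any $A\cup N$ with $A\subseteq S$ and $T\not\subseteq A$;
* the set $T\cup N_{|X|}$ when $T\in\{S,Q\}$, since it belongs to $\mathcal F_0$ and has the same size as $W$.

It suffices to find $v\in T$ and $m+1$ pairwise incomparable sets of $\mathcal F_0$ that contain $v$ and are incomparable with $W$. Together with $W$ and $\{v\}$, they form a $\mathcal V_k$.

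*(i) $T$ meets $Q$ and is contained in no $B_j$.* Take $v\in T\cap Q$. Use the $m$ sets $B_j\cup N$ and one more set: $S$ if $T\ne S$, and $S\cup N_{|X|}$ if $T=S$.

*(ii) $T$ is disjoint from $Q$.* Then $T$ contains some $v=r_{ij}$. Use
$$C_j,\qquad H_i,\qquad E_l\quad(l\ne i). \tag{3}$$
These $m+1$ sets contain $v$. Their traces on $Q$ are non-empty and pairwise disjoint. So they are pairwise incomparable, and none is contained in $T$.

*(iii) For some $j$ we have $T\subseteq B_j$, $T\not\subseteq Q$ and $q_j\notin T$.* Then $T$ contains $v=r_{ij}$ for some $i$. Use the sets (3) again. We have $C_j\not\subseteq T$ because $q_j\notin T$. The other sets are not contained in $T$ by (2).

*(iv) None of (i)–(iii) holds.* Then either $T\subseteq Q$, or $q_j\in T\subseteq B_j$ for some $j$. In both situations there is an $i$ such that $T\subseteq B_i$ and $T$ contains a point $v\in\{p_i,q_i\}$.

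The $m$ sets $G_i$ and $D_{ij}$ $(j\ne i)$ contain $v$ and are pairwise incomparable. None of them is contained in $B_i$, so all are incomparable with $W$. Each meets $R$ and does not contain $Q$, so each is incomparable with every set of $\mathcal C(Q)$.

It remains to choose a set of $\mathcal C(Q)$ incomparable with $W$. Take $Q$ if $Q\not\subseteq T$, take $Q\cup N$ if $Q\subsetneq T$, and take $Q\cup N_{|X|}$ if $T=Q$. ∎

### Completing the proof

By Lemma 9, $\mathcal F_0$ extends to a $\mathcal V_k$-saturated family $\mathcal F$. By Lemma 10, every set of $\mathcal F$ meets $S$. Also by Lemma 10, the sets $W\in\mathcal F$ with $W\cap N\notin\{\emptyset,N\}$ all lie in the three long chains of $\mathcal F_0$. There are $3(|N|-1)\le3n$ of them.

Now consider the sets $W\in\mathcal F$ with $W\cap N\in\{\emptyset,N\}$ that contain a given $v\in S$. Since $\{v\}\in\mathcal F$, no $k$ of them are pairwise incomparable. A chain of such sets has at most $|S|+1$ elements. By Dilworth's theorem, there are at most $(k-1)(|S|+1)$ of them.

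Since $|S|+1=2(k-1)(k-2)+1\le2k^2$, we conclude that
$$|\mathcal F|\le3n+(k-1)|S|(|S|+1)\le3n+4k^5 .$$
This proves Theorem 2. ∎

## 6. An open problem

For each fixed $k\ge4$, Theorems 1 and 2 place $\operatorname{sat}^*(n,\mathcal V_k)$ between $2n$ and $3n+O_k(1)$. We have not determined the leading constant for these $k$. Is $\operatorname{sat}^*(n,\mathcal V_k)=(3+o(1))n$ for every $k\ge4$?
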